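\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Charged Massless States of the Electromagnetic Field with a Positive Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct electrically charged massless states in local, Poincar\'e invariant theories of the electromagnetic field in 3+1 D with a positive definite metric. They are coherent states of the field itself, have finite energy and are created by a gauge invariant operator. For a Gaussian field they exist if $\int_0 k^2dk/\sigma(k)$ converges, where $\sigma$ is the spectral function of the current, and for regular $\sigma$ only then. Their correlation function can decay as slowly as $\exp[-(\ln t)^{2+\eta}]$, and the exponent 2 is optimal. With arbitrary interactions, the correlation function of a causally created charge must still decay faster than any power.
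\end{abstract}

Gauss's law ties the charge of a state to the field at arbitrarily large distances. Much of what is known about charged sectors outside perturbation theory follows from this fact, and most of it is negative. Charged states cannot be created by local operators \cite{fps}, they are absent when there is a mass gap \cite{swieca}, and they are not eigenstates of the mass \cite{bu86}. It has also been argued that massless charged particles are confined \cite{ms86}. Marino \cite{marino} proposed that the electromagnetic field nevertheless has massless coherent states of any charge $b$, created by an operator $\mu$ with correlation function $|x|^{-b^2/8\pi^2}$. This cannot hold in a Hilbert space representation of the free Maxwell field, whose current vanishes identically. A later paper \cite{marino2} placed the states in an enlarged theory and inferred positivity from the two-point function of $\mu$ alone. The closest rigorous constructions known to us concern the charge of the tensor current $\partial_\mu\partial_\lambda\phi$ of a free scalar field \cite{model}, and external charges attached to the free Maxwell field \cite{bcrv}. In the latter, positive energy is obtained for the radiation alone or for an enlarged algebra which is not Lorentz covariant.

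In this letter we show that massless states carrying a true electric charge do exist in theories which satisfy all the Wightman axioms. To our knowledge these are the first examples. We determine which Gaussian theories contain them (statement (A) below), and find the slowest decay their correlation functions can have (statement (B)). Finally we prove, for arbitrary interactions, that the decay is never a power law (statement (C)). The states proposed in \cite{marino} can therefore be realized, but not for the free Maxwell field and not with the correlation function given there.

The mechanism is suggested by the massless scalar field in 1+1 D, which also served as a guide in \cite{marino}. The spectral weight of the current $\partial^\mu\phi$ sits at zero mass, and an exponential of $\phi$ creates a charge which runs off along the light cone \cite{sw}. In 3+1 D the divergence of a field strength with positive metric has no weight at zero mass. It may, however, have weight at arbitrarily small masses, and over a distance $R$ a mode with mass much below $1/R$ behaves as a massless one. We shall let the successive shells of the Coulomb field be carried by lighter and lighter modes. The question is then whether the total energy is finite.

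Let us first specify the theories. The field $F_{\mu\nu}$ is hermitian, obeys the Bianchi identity, has zero vacuum mean, and has the K\"all\'en--Lehmann two-point function
\begin{align}
\la F_{\mu\nu}(x)F_{\alpha\beta}(0)\ra_0=\int d\rho(m)\int\frac{d^3p}{(2\pi)^3 2\omega}\,e^{-ipx}\,
(&p_\mu p_\beta g_{\nu\alpha}+p_\nu p_\alpha g_{\mu\beta}\nonumber\\
&-p_\mu p_\alpha g_{\nu\beta}-p_\nu p_\beta g_{\mu\alpha}).\label{kl}
\end{align}
Here $p^0=\omega=(\bp^2+m^2)^{1/2}$, and $\rho$ is a positive, locally finite measure on $[0,\infty)$ of polynomial growth. The Maxwell field has $\rho=\delta_0$. Until we turn to interactions, $F$ is taken to be Gaussian, that is, a generalized free field. For every $\rho$ it then satisfies the Wightman axioms on a Fock space $\cH_0$ with vacuum $\Omega$.

The current is $j^0=\nabla\cdot\mathbf E$, $\mathbf j=\nabla\times\mathbf B-\partial_t\mathbf E$. Put $d\sigma=m^2d\rho$ and $\sigma(k)=\int_{(0,k]}m^2d\rho(m)$. From (\ref{kl}) we get
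\begin{align}
\la j_\mu(x)j_\nu(0)\ra_0&=\int d\sigma(m)\int\frac{d^3p}{(2\pi)^32\omega}\,(p_\mu p_\nu-m^2g_{\mu\nu})\,e^{-ipx},\label{jj}\\
[j_k(0,\mathbf y),E_i(t,\bx)]&=i\delta_{ik}\int d\sigma(m)\,\cos\big(t\sqrt{m^2-\Delta}\big)\,\delta^3(\bx-\mathbf y),\label{je}
\end{align}
while $\mathbf j$ commutes with $\mathbf j$ and $\mathbf B$ at equal times.

We measure charge with the usual average over space and time \cite{req,ms03}. Let $h(x)=h_0(x^0)\vartheta(\bx)$ be smooth and real. Here $h_0$ has unit integral and support in $|x^0|\le1/8$, while $\vartheta=1$ for $|\bx|\le1$ and $\vartheta=0$ for $|\bx|\ge2$. With $h_R(x)=R^{-1}h(x/R)$ we set
\[
Q_R=\int d^4x\,h_R\,j^0=-\int d^4x\,\nabla h_R\cdot\mathbf E .
\]
This is an observable in the shell $R\le|\bx|\le2R$. A unit vector $\psi$ has charge $b$ if $\|(Q_R-b)\psi\|\to0$ as $R\to\infty$.

One estimate will be used repeatedly. We have $|\hat h_R|\le C_KR^3(1+R\omega)^{-K}$ for every $K$, and $|\bp|^4d|\bp|/\omega\le\omega^3d\omega$. Hence (\ref{jj}) gives, for a real function $g$ of the energy and any finite set of radii,
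\begin{equation}
\Big\|g(\omega)\sum_RQ_R\Omega\Big\|^2\le C_K\int_0^\infty d\omega\,\sigma(\omega)\,\omega^3g(\omega)^2\Big[\sum_R\frac{R^3}{(1+R\omega)^{K}}\Big]^2 .\label{basic}
\end{equation}
Suppose the radii are at least $R_0\ge1$ and differ from each other by factors of at least 2. The bracket is then at most $C\omega^{-3}(1+R_0\omega)^{4-K}$. Since $\int_0^1\sigma(\omega)\omega^{-3}d\omega\le\frac12\rho((0,1])$, dominated convergence gives
\begin{equation}
\Big\|\sum_RQ_R\Omega\Big\|\le\delta(R_0),\qquad \delta(R_0)\to0\ \text{ as }R_0\to\infty,\label{fluct}
\end{equation}
however many radii there are. For a single radius this is known \cite{ms03}. Only the two-point function has been used.

We shall also need the standard description of coherent sectors \cite{roep}. Write $u_f=F(f)\Omega$ for real test functions $f$, and $W(v)=\exp i[a(v)+a^\dagger(v)]$, so that $e^{iF(f)}=W(u_f)$. Let $v$ be a one-particle wave function with
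\[
\cE=\|\omega^{1/2}v\|^2<\infty ,
\]
which need not be normalizable. Since $\omega^{-1/2}u_f$ is normalizable, $v$ defines an automorphism $\gamma$ of the algebra of the $e^{iF(f)}$ by
\begin{equation}
\gamma(F(f))=F(f)+2\,{\rm Im}\la v,u_f\ra .\label{shift}
\end{equation}
Let $\cH_v$ be a copy of Fock space on which an observable $A$ acts as $\gamma(A)$, and let $\mu:\cH_0\to\cH_v$ be the identity map. Then $\mu$ is unitary, $\mu^\dagger A\mu=\gamma(A)$, and $\mu\Omega$ is a coherent state.

To obtain the translations in $\cH_v$, approximate $v$ in the norm $\|\omega^{1/2}\cdot\|$ by normalizable $v'$. If $U_0$ denotes the vacuum translations, the Weyl relations give
\[
W(v')^\dagger U_0(x)W(v')=e^{i\la v',\sin(px)v'\ra}\,W\big((e^{ipx}-1)v'\big)\,U_0(x).
\]
Both $|\sin px|$ and $|e^{ipx}-1|^2$ are bounded by $C|x|\omega$, so the right side converges strongly, locally uniformly in $x$. The limit $U(x)=e^{iPx}$ implements the translations in $\cH_v$, and it inherits the spectrum condition $H=P^0\ge|\mathbf P|$. Taking the expectation value and continuing to imaginary time, we get the euclidean correlation function
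\begin{equation}
G(t)=\la\mu\Omega,e^{-tH}\mu\Omega\ra=\exp\big[-\la v,(1-e^{-\omega t})v\ra\big].\label{G}
\end{equation}
The mean energy is $\cE$. By dominated convergence $\ln G(t)=o(t)$, so the spectrum of $P$ reaches the tip $p=0$ of the forward cone. This is what we mean by a massless sector. It is not an artifact of the zero of energy, because a mass hyperboloid does not fit inside a light cone whose tip lies on it.

Our first result can now be stated.

\medskip\noindent
(A) \emph{Suppose that
\begin{equation}
\int_0^1\frac{k^2\,dk}{\sigma(k)}<\infty .\label{crit}
\end{equation}
Then for every $b\ne0$ the Gaussian theory has a coherent state $\mu\Omega$ of finite energy and charge $b$, lying in a massless sector. The operator $\mu$ is gauge invariant. It can be chosen to create the Coulomb field, or to be localized in an arbitrarily narrow spacelike cone.}

\emph{Suppose instead that $\sigma\le\bar\sigma$ near zero, where $\bar\sigma>0$ is nondecreasing, $\bar\sigma(2k)\le c_0\bar\sigma(k)$ and $\int_0k^2dk/\bar\sigma(k)=\infty$. Then no state of finite energy, coherent or not, is charged.}
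\medskip

Thus (\ref{crit}) is necessary and sufficient whenever $\sigma(2k)\le c_0\sigma(k)$. For $\sigma\sim k^a$, where local finiteness of $\rho$ requires $a>2$, charged states exist exactly when $a<3$. The weight $\rho(\{0\})$ of the photon pole plays no role.

Let us construct the operator. Take a smooth vector field $\be$ which equals $\varphi(\hat\bx)\hat\bx/|\bx|^2$ for $|\bx|\ge1$, where $\varphi$ has integral $b$ over the unit sphere. Then $\nabla\cdot\be$ is supported in the unit ball and has integral $b$. Constant $\varphi$ gives the Coulomb field. We may equally take $\be$ to be supported in a narrow cone. Cut $\be$ into shells,
\[
\bg_0=\vartheta\,\be,\qquad \bg_n=[\vartheta(2^{-n}\bx)-\vartheta(2^{1-n}\bx)]\,\be\quad(n\ge1),
\]
so that $\sum\bg_n=\be$, and $\bg_n(\bx)=4^{1-n}\bg_1(2^{1-n}\bx)$ for $n\ge1$.

By (\ref{crit}), the series $\sum_n2^{-3n}/\sigma(2^{-n-i})$ converges for each fixed integer $i\ge0$. Choose $0=n_0<n_1<\cdots$ so that for $i\geq1$ its tail from $n_i$ on is below $2^{-i}$, and put $\kappa_n=2^{-n-i}$ for $n_i\le n<n_{i+1}$. We obtain decreasing masses with
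\begin{equation}
\kappa_n\le2^{-n},\qquad 2^n\kappa_n\to0,\qquad \sum_n\frac{2^{-3n}}{\sigma(\kappa_n)}<\infty .\label{kappa}
\end{equation}
Let $\mathbf j^{[\kappa]}$ be the part of the current with masses in $(0,\kappa]$. The operator is
\begin{equation}
\mu=\exp\Big\{i\sum_{n\ge0}X_n\Big\},\qquad X_n=\frac1{\sigma(\kappa_n)}\int d^3x\ \bg_n(\bx)\cdot\mathbf j^{[\kappa_n]}(0,\bx).\label{mu}
\end{equation}
It resembles Dirac's factor $\exp\{i\int\be\cdot\mathbf A\}$ \cite{dirac} and the operator of \cite{marino}. No potential appears in it, however, since each $X_n$ is a limit of smeared fields $F(f)$.

To give (\ref{mu}) a meaning, put $v_n=X_n\Omega$. For $l\ge n$ and $r=0,1,2$, Eq.~(\ref{jj}) and the Schwarz inequality give
\[
|\la v_n,\omega^rv_l\ra|\le\frac1{2\sigma(\kappa_n)}\sup_{m\le\kappa_l}\|\omega^{\frac{1+r}2}\bg_n\|_{2}\,\|\omega^{\frac{1+r}2}\bg_l\|_{2}\le C\,\frac{2^{-(1+r/2)(n+l)}}{\sigma(\kappa_n)} .
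\]
The last step uses the scaling of $\bg_n$ and $m\le2^{-l}$. Summing the geometric series in $l$, we find for any set $I$ of indices
\begin{equation}
\Big\|\omega^{r/2}\sum_{n\in I}v_n\Big\|^2\le C\sum_{n\in I}\frac{2^{-(2+r)n}}{\sigma(\kappa_n)} .\label{ortho}
\end{equation}
By (\ref{kappa}), $v=\sum v_n$ has $\|\omega^{1/2}v\|$ and $\|\omega v\|$ finite. We define $\mu$ as the operator associated above with this $v$. Then $\mu\Omega$ lies in the domain of $H$, in a massless sector.

By (\ref{je}), the automorphism $\gamma$ adds to $\mathbf E$ the classical field
\begin{equation}
\mathbf E_{cl}(t)=\sum_n\int_{(0,\kappa_n]}\frac{d\sigma(m)}{\sigma(\kappa_n)}\,\cos\big(t\sqrt{m^2-\Delta}\big)\,\bg_n .\label{ecl}
\end{equation}
It adds to $\mathbf B$ the field with $\partial_t\mathbf B_{cl}=-\nabla\times\mathbf E_{cl}$ and $\mathbf B_{cl}(0)=0$. In particular $\mathbf E_{cl}(0)=\be$ exactly. The Klein--Gordon equation propagates causally, so $X_n$ commutes with the field at spacelike separation from the support of $\bg_n$. Hence on any bounded region only finitely many $X_n$ act, and $\gamma$ is unitarily implemented there. Also, $\mu$ commutes with all observables spacelike to the support of $\be$, which gives the localization in a cone.

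We now compute the charge. For the moment let $h$ be any test function of compact support. The mean of $j^0(h_R)$ in $\mu\Omega$ is $-\int\nabla h_R\cdot\mathbf E_{cl}$, and only the terms of (\ref{ecl}) with $2^n\le CR$ contribute. We have
\begin{gather*}
|\cos t\omega-\cos t|\bp||\le\min(2,m|t|),\qquad\|\bg_n\|_{1}\le C2^n,\\
\int dt\,d^3p\,|\bp|\,|\hat h_R(t,\bp)|\le C/R .
\end{gather*}
Replacing $m$ by zero in the cosines therefore changes the mean by at most
\[
C\sum_{2^n\le CR}\frac{2^n}R\,\min(1,\kappa_nR).
\]
The terms with $2^n\le\epsilon R$ add up to at most $C\epsilon$. The others are bounded in number for fixed $\epsilon$, and each is at most $C2^n\kappa_n\to0$. So the change vanishes as $R\to\infty$.

After this replacement the shells add up to $\be$, and the charge density is $\cos(t\sqrt{-\Delta})\nabla\cdot\be$. Since $R^3(\nabla\cdot\be)(R\bx)\to b\,\delta^3(\bx)$, we conclude that, as distributions,
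\begin{equation}
R^3\,\la\mu\Omega,j^0(Rx)\mu\Omega\ra\ \longrightarrow\ b\,\cos\big(x^0\sqrt{-\Delta}\big)\,\delta^3(\bx).\label{cone}
\end{equation}
The right side is supported on the light cone and has spatial integral $b$ at all times. Seen from far away, the charge is released at a point and spreads at the speed of light.

For the function $h$ which defines $Q_R$, Eq.~(\ref{cone}) says that $\la Q_R\ra\to b$. The variance is the same as in the vacuum, because $\gamma$ is a shift, and it tends to zero by (\ref{fluct}). Thus $\mu\Omega$ has charge $b$. Since $Q_R$ eventually commutes with any local observable, $e^{isQ_R}$ tends strongly to $e^{isb}$ on $\cH_v$ and to 1 on $\cH_0$. The new sector is therefore disjoint from the vacuum sector. This proves the first half of (A).

Let us turn to the converse. Let $\psi$ be a unit vector in any representation of the Weyl operators $W(u_f)$ which has translations with $H\ge0$. By finite energy we mean that $\psi$ is in the domain of $H$. We assume, as usual, that products of two fields are defined on $\psi$ as tempered distributions. Differentiating the covariance relation of the Weyl operators with respect to time gives, in this state,
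\[
0\le\la e^{-isF(f)}He^{isF(f)}\ra=\la H\ra+s\la\dot F(f)\ra+s^2\|\omega^{1/2}u_f\|^2 .
\]
This holds for all real $s$, so $|\la\dot F(f)\ra|\le2\la H\ra^{1/2}\|\omega^{1/2}u_f\|$. By the Riesz lemma there is a $v$ with $\cE\le\la H\ra$ such that
\[
\la F(f)\ra-2\,{\rm Im}\la v,u_f\ra
\]
is a time independent distribution. It also vanishes when $\hat f$ is supported in spacelike momenta, since then $u_f=0$. Its Fourier transform is thus concentrated at $p=0$, and it is a polynomial. The polynomial contributes to $\la Q_R\ra$ a term $R^3$ times a polynomial in $R$, whereas $v$ contributes $O(R^{1/2})$ by (\ref{basic}). If $\la Q_R\ra$ has a finite limit $b$, the first contribution must vanish identically, and $\la Q_R\ra=2\,{\rm Im}\la v,Q_R\Omega\ra$.

Extend $\bar\sigma$ to large $k$ by a power, so that its assumed properties hold for all $k>0$ with a larger $c_0$. Put $\Sigma_l=2^{3l}\bar\sigma(2^{-l})$. Let $\cE_l$ be the part of $\cE$ coming from $2^{-l-1}<\omega\le2^{-l}$, with $l\in\mathbb Z$. Applying the Schwarz inequality and (\ref{basic}) in each of these bands, we get
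\[
|\la Q_{2^n}\ra|\le C\sum_l(\cE_l\Sigma_l)^{1/2}\,\frac{2^{3(n-l)}}{(1+2^{n-l})^K}\le C\,\Sigma_n^{1/2}\sum_l2^{-|n-l|}\cE_l^{1/2}.
\]
In the last step we used $\Sigma_l\le8^{l-n}\Sigma_n$ for $l\ge n$ and $\Sigma_l\le c_0^{n-l}\Sigma_n$ for $l<n$, and took $K$ large. Young's inequality now gives
\[
\sum_{n\ge0}\frac{\la Q_{2^n}\ra^2}{\Sigma_n}\le C\la H\ra .
\]
Divergence of $\int_0k^2dk/\bar\sigma$ means that $\sum1/\Sigma_n=\infty$. Hence $b=0$, and (A) is proved.

We next examine the correlation function at large times.

\medskip\noindent
(B) \emph{In every Gaussian theory, a coherent state of finite energy and nonzero charge satisfies
\begin{equation}
-\ln G(t)/(\ln t)^2\to\infty .\label{sud}
\end{equation}
For every $\eta>0$ there are theories in which the state $\mu\Omega$ satisfies $G(t)\ge\exp[-C(\ln t)^{2+\eta}]$ for large $t$. These can be chosen so that $\rho-\delta_0$ has arbitrarily small weight and is supported at arbitrarily small masses.}
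\medskip

For the first assertion let $N$ be the integer part of $\frac14\log_2t$, and put $Y=\sum_{N<n\le2N}Q_{2^n}$. Then
\[
2\,{\rm Im}\la v,Y\Omega\ra=N\,(b+o(1)).
\]
All the radii in $Y$ are at most $t^{1/2}$. By (\ref{basic}), the energies $\omega\le1/t$ therefore contribute at most $C\cE^{1/2}\sigma(1/t)^{1/2}$ to the left side, and this tends to zero. Let $v_>$ be the part of $v$ with $\omega>1/t$. From (\ref{fluct}) we get $N|b|/2\le2\|v_>\|\,\delta(2^N)$ for large $t$. By (\ref{G}),
\[
-\ln G(t)\ge(1-e^{-1})\|v_>\|^2\ge\frac{(1-e^{-1})\,b^2N^2}{16\,\delta(2^N)^2},
\]
which proves (\ref{sud}).

For the second assertion take $\lambda,\nu>0$, $0<m_0<1$ and
\begin{equation}
d\rho=d\delta_0+\lambda\,\frac{dm}{m\,|\ln m|^{1+\nu}}\qquad(m<m_0).\label{ex}
\end{equation}
The added weight is finite and proportional to $\lambda$, and $\sigma(k)$ is comparable to $k^2|\ln k|^{-1-\nu}$ near zero. The masses $\kappa_n=2^{-n}(n+1)^{-\nu}$ satisfy (\ref{kappa}), with $2^{-2n}/\sigma(\kappa_n)\le C(n+1)^{1+3\nu}$. Split $v$ into the terms with $2^n\le t$ and those with $2^n>t$. In (\ref{G}) use $1-e^{-\omega t}\le1$ for the former and $1-e^{-\omega t}\le\omega t$ for the latter. Then (\ref{ortho}) gives
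\[
-\ln G(t)\le C\sum_n\min(1,2^{-n}t)\,(n+1)^{1+3\nu}\le C(\ln t)^{2+3\nu}.
\]
Taking $\nu=\eta/3$ completes the proof of (B).

It was argued in \cite{marino} that the power law should survive the coupling to matter. Let us therefore drop the Gaussian assumption and ask whether some interaction could produce such a law. We consider a Hilbert space containing the vacuum and the charged sectors, with a von Neumann algebra $\cA(O)$ of observables for each bounded open region $O$, increasing with $O$. We assume the following.

\begin{itemize}
\item[(i)] Observables commute at spacelike separation.
\item[(ii)] They are covariant under translations $U(x)=e^{iPx}$, which obey the spectrum condition and leave $\Omega$ invariant. We write $A(x)=U(x)AU(x)^\dagger$.
\item[(iii)] For each local $A$, $A(0,\bx)\to\la A\ra_0$ weakly as $|\bx|\to\infty$.
\item[(iv)] The two-point function of $F$ has the form (\ref{kl}). The operator $Q_R$ is self-adjoint, and its spectral projections lie in $\cA(O)$ whenever $O$ contains the support of $\nabla h_R$.
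\end{itemize}

We call a state $\psi$ \emph{causally created} if $\la\psi,A\psi\ra=\la\gamma(A)\ra_0$ for all local $A$, where $\gamma$ is a unital $*$-endomorphism which enlarges localization regions by at most a fixed distance. For $\psi=\mu\Omega$ this is a condition on $\gamma(A)=\mu^\dagger A\mu$. It allows a Coulomb tail, and it does not require $\gamma$ to be a shift or the charge density to be sharply localized. Sharp localization is not expected in QED \cite{deloc}.

\medskip\noindent
(C) \emph{Under assumptions {\rm(i)--(iv)}, let $\psi$ be a causally created state of charge $b\ne0$. Then $\la\psi,e^{-tH}\psi\ra=O(t^{-N})$ for every $N$. The same holds for $A\psi$, with $A$ any local observable.}
\medskip

By (\ref{fluct}), a flux of order $b$ through a large sphere is a rare event in the vacuum. We shall show that rare events remain rare in all states of low energy, and that their probabilities on different scales almost multiply. Let $O_r$ be the double cone $|x^0|+|\bx|<r$. The first claim is that for each $\tau>0$ there is a function $\varepsilon_\tau(\delta)\le1$, which tends to zero with $\delta$ and is the same for all theories obeying (i)--(iii), such that
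\begin{equation}
\|Be^{-\tau rH}\|\le\varepsilon_\tau(\delta)\qquad\text{if}\quad B\in\cA(O_r),\ \ \|B\|\le1,\ \ \|B\Omega\|\le\delta .\label{rare}
\end{equation}
The proof combines an estimate on the approach to the vacuum at large distances, in the spirit of \cite{bu90,bw}, with a quantitative form of the Reeh--Schlieder argument \cite{rs}. A bound relating detection and dark count probabilities in a given state appears in \cite{fc}. Here we need uniformity in the state and in the scale.

By a change of units we may take $r=1$, and we may assume $0<\delta<1/e$. Let $\ell_a=\frac14(1,\mathbf n_a)$, where $\mathbf n_1,\dots,\mathbf n_4$ are the unit vectors to the vertices of a regular tetrahedron. These null vectors form a basis, and their sum is $(1,\mathbf 0)$. Put $x_s=\sum s_a\ell_a$ and
\[
T=\int_{|s_a|\le1/2}d^4s\ U(x_s)^\dagger B^\dagger B\,U(x_s).
\]
Let $Z\in\cA(O_2)$ be the spectral projection onto $T>\delta$. Since $\la T\ra_0\le\delta^2$, we have $\la Z\ra_0\le\delta$. Fix a unit vector $\xi$ and put $\phi=e^{-\tau H/2}\xi$, so that $\|\phi\|\le1$ and $\la\phi,H\phi\ra\le1/\tau$.

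We first find a translate of $Z$ which is small in the state $\phi$. Let $A\in\cA(O_3)$ be the average of $Z(x)$ with a fixed smooth probability density on $O_1$, and let $w(\bx)=\la\phi,A(0,\bx)\phi\ra$. Let $\ell=(1,\pm\mathbf n)$, with $\mathbf n$ a coordinate direction, so that $0\le\ell\cdot P\le2H$. For real $\zeta\in C_0^\infty(\mathbb R^3)$ put
\[
X=\int d^3x\,\zeta(\bx)A(0,\bx),\qquad X'=i[\ell\cdot P,X].
\]
Both are bounded, and locality gives $\|[X,X']\|\le C\|\zeta\|_2^2$. Taylor's formula yields, for all real $s$,
\[
0\le\la\phi,e^{-isX}(\ell\cdot P)\,e^{isX}\phi\ra\le\frac2\tau+s\la\phi,X'\phi\ra+\frac{s^2}2\|[X,X']\| .
\]
Hence $|\la\phi,X'\phi\ra|^2\le C\|\zeta\|_2^2/\tau$. Subtracting the two choices of sign in $\ell$ leaves a spatial derivative, and so $\|\nabla w\|_2^2\le C/\tau$.

By (iii), $w$ has a limit at infinity which is at most $\delta$. Integrating inward along the radii and using the Schwarz inequality, we see that the mean of $w$ over the sphere $|\bx|=L$ is at most $\delta+\|\nabla w\|_2(4\pi L)^{-1/2}$. For each $L\ge1$ there is therefore a point $y\in O_{L+1}$ with
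\begin{equation}
\la\phi,Z(y)\phi\ra\le\delta+C_\tau L^{-1/2}.\label{far}
\end{equation}

Now put $\chi=(1-Z)U(y)^\dagger\phi$. For a unit vector $\xi'$ consider $\Phi(s)=\la\xi',BU(x_s)\chi\ra$. By the spectrum condition, $\Phi$ is analytic and bounded by 1 when all ${\rm Im}\,s_a>0$, and it is continuous up to the boundary. The integral of $|\Phi|^2$ over the cube $|s_a|\le1/2$ is at most $\la\chi,T\chi\ra\le\delta$.

Write $y=\sum y_a\ell_a$, and apply the Poisson inequality for $\ln|\Phi|$ in each variable at $s_a=y_a+i\tau/2$. On the cube, the product of the four Poisson kernels is at least $2c_\tau L^{-8}$, with $c_\tau>0$. Everywhere $\ln|\Phi|\le0$, and by concavity the integral of $\ln|\Phi|$ over the cube is at most $\frac12\ln\delta$. As $\xi'$ is arbitrary,
\[
\|BU(y)e^{-\tau H/2}\chi\|\le\delta^{\,c_\tau L^{-8}} .
\]
The squared norm of $U(y)^\dagger\phi-\chi$ is the left side of (\ref{far}). Consequently
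\[
\|Be^{-\tau H}\xi\|\le\delta^{\,c_\tau L^{-8}}+(\delta+C_\tau L^{-1/2})^{1/2}.
\]
The choice $L=|\ln\delta|^{1/9}$ proves (\ref{rare}).

The second claim concerns the shells
\[
S_R=\{|x^0|<R/4,\ R/2<|\bx|<3R\}\subset O_{4R}.
\]
Let $R_{i+1}\ge16R_i$, and let $B_i\in\cA(S_{R_i})$, $i=1,\dots,q$, be projections with $\|B_i\Omega\|\le\delta$. Write $\varepsilon=\varepsilon_{1/20}(\delta)$. Then
\begin{equation}
\|B_1\cdots B_q\,e^{-tH}\|\le\varepsilon^{q/3}\qquad\text{for }t\ge R_q .\label{prod}
\end{equation}
To see this, translate each $B_i$ in time by $zR_i$ and take the expectation value of the product in $e^{-tH}\xi$, with $\xi$ a unit vector. This gives
\[
f(z)=\la\xi,\,e^{-tH+izR_1H}B_1\,e^{iz(R_2-R_1)H}B_2\cdots B_q\,e^{-tH-izR_qH}\xi\ra .
\]
The function $f$ is continuous and bounded by 1 for $0\le{\rm Im}\,z\le1/32$, and analytic in the interior of this strip.

For real $z$ with $|z|\le1/32$ the translated shells remain mutually spacelike. Indeed, for $i<k$ their spatial distance is at least $20R_k/64$, and their time difference is at most $19R_k/64$. The projections then commute and $f$ is real. By Schwarz reflection, $f$ extends to the disc $|z|\le1/32$.

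For ${\rm Im}\,z\ge1/64$, each $B_i$ is followed by $e^{-R_iH/5}$ times a contraction, so that $|f|\le\varepsilon^q$ by (\ref{rare}). This bound holds on two thirds of the boundary circle, and $|f|\le1$ on the rest. Subharmonicity gives $f(0)\le\varepsilon^{2q/3}$. Since $f(0)=\|B_1\cdots B_qe^{-tH}\xi\|^2$, this is (\ref{prod}).

We can now prove (C). Let $\Pi_k$ be the spectral projection onto $|Q_{16^k}|\ge|b|/2$. For large $k$, both $\Pi_k$ and $\gamma(1-\Pi_k)$ are projections in $\cA(S_{16^k})$. Both are rare in the vacuum: $\|\Pi_k\Omega\|\to0$ by (\ref{fluct}), and
\[
\|\gamma(1-\Pi_k)\Omega\|=\|(1-\Pi_k)\psi\|\to0
\]
because $\psi$ has charge $b$. For large $t$ choose $n$ with $256^n\le t<256^{n+1}$, and let $J=\{n+1,\dots,2n\}$. The estimate (\ref{prod}) applies to either family on any subset of $J$, with a common value $\varepsilon=\epsilon_n\to0$. Decompose
\[
\psi=\sum_{I\subset J}\psi_I,\qquad\psi_I=\prod_{k\in I}\Pi_k\prod_{k\in J\setminus I}(1-\Pi_k)\,\psi .
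\]
If $|I|\ge n/2$, the adjoint of (\ref{prod}) gives $\|e^{-tH}\psi_I\|\le\epsilon_n^{n/6}$. Otherwise we apply (\ref{prod}) to the vector $\Omega$ and obtain
\[
\|\psi_I\|\le\Big\|\prod_{k\in J\setminus I}\gamma(1-\Pi_k)\,\Omega\Big\|\le\epsilon_n^{n/6}.
\]
Thus $\|e^{-tH}\psi\|\le(2\epsilon_n^{1/6})^n$. Since $n$ grows like $\ln t$ and $\epsilon_n\to0$, this decays faster than any power. A local $A$ commutes with all the $\Pi_k$, $k\in J$, once $n$ is large, so the same bound holds for $A\psi$ with a factor $\|A\|$. This completes the proof of (C).

The states (\ref{mu}) satisfy the hypotheses of (C) on $\cH_0\oplus\cH_v$. Their automorphism $\gamma$ maps each local algebra onto itself, and only (iii) in the charged sector needs comment. On observables localized near a distant point $\bx$, $\gamma$ is implemented by $W(v_\bx)$, where $v_\bx$ is obtained by multiplying the $\bg_n$ by a fixed cutoff function centered at $\bx$. Only a bounded number of shells contribute, those with $2^n$ comparable to $|\bx|$. Each adds at most $C2^{-2n}\sigma(\kappa_n)^{-1/2}$ to $\|v_\bx\|$, which tends to zero by (\ref{kappa}). Hence $W(v_\bx)\to1$ strongly, and (iii) follows from the cluster property in Fock space. The examples (\ref{ex}) therefore show that the conclusion of (C) cannot be strengthened to $O(\exp[-(\ln t)^{2+\eta}])$ for any $\eta>0$.

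Our construction is consistent with the theorems quoted at the beginning. The theory has no mass gap, $\mu$ is not localized in a bounded region, and we do not claim that the states are particles. Their charge is not quantized, since $b$ is arbitrary.

Two questions remain open. We do not know whether interactions allow a decay slower than (\ref{sud}), in the range still permitted by (C). We have also proved existence only for Gaussian fields. For $\nu=1$, the continuum in (\ref{ex}) has the infrared form obtained by summing the vacuum polarization bubbles of massless electrons. It would be interesting to know whether full massless QED contains such sectors.

The results above show that a massless electric charge is compatible with locality, positivity and Gauss's law. It can be carried by the electromagnetic field itself, in theories whose spectral measure differs from Maxwell's by an arbitrarily small weight at arbitrarily small masses. In the Gaussian case, whether this happens is decided by a single integral over the infrared spectrum of the current.

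\end{document}
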